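\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\setlist[enumerate]{leftmargin=*, label=(\roman*)}
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\Ck{{\rm C}_\kappa}
\def\Cbi{{\rm C}_{\rm b}^\infty}
\def\Lipb{{\rm Lip}_{\rm b}}
\def\d{{\rm d}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\epsilon{\varepsilon}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Elementary error bounds for Chernoff approximations]
{An elementary proof of the error bounds for Chernoff-type approximations of convex
monotone semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

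\begin{abstract}
 We give a short proof of the two-sided error bounds of Blessing, Jiang, Kupper and Liang
 for Chernoff-type approximations of convex monotone semigroups. After the initial function
 has been smoothed, the lower bound follows by induction and the upper bound by
 differentiating a function of one real variable. Neither $\Gamma$-generators nor dual
 representations are needed, and the estimates contain one smoothing parameter less.
 We also correct a missing hypothesis in the original lower bound and a rounding error
 in the original proof of the upper bound.
\end{abstract}

\maketitle

\section{Introduction}

In this article, we revisit the question of how fast the iterates of a family $(I(t))_{t\geq 0}$
of convex monotone operators approach the semigroup
\[ S(t)f=\lim_{n\to\infty}I\big(\tfrac{t}{n}\big)^n f. \]
For Hamilton--Jacobi--Bellman equations, the convergence of monotone schemes is due to
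Barles and Souganidis~\cite{BS}, and the first rates are due to Krylov~\cite{Kr97,Kr00}.
He used convexity to turn the solution into a smooth supersolution, which can be inserted
into the scheme and bounds the error from one side. Barles and Jakobsen reached the other
side by mollifying the solution of the scheme~\cite{BJ02} and, in greater generality,
by means of switching systems~\cite{BJ07}. Mollification of both solutions also yields rates
in Peng's central limit theorem, see Krylov~\cite{Kr20} and Huang and Liang~\cite{HL}.

Blessing, Jiang, Kupper and Liang~\cite[Theorem~2.6]{BJKL} carried this strategy over to
abstract convex monotone semigroups. Their proof, which is the only one we know, has four
ingredients: a time regularity theorem for Lipschitz initial functions, a Jensen inequality
derived from a dual representation by measures, a discrete comparison principle, and the
comparison principle for $\Gamma$-generators of Blessing, Denk, Kupper and
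Nendel~\cite{BDKN}. The last one requires an extension of the semigroup to upper
semicontinuous functions. Both comparison principles rely on barrier functions in their
proof or in their application.

The hypotheses of the theorem are consistency estimates for mollified trajectories, so we
keep the outline of~\cite{BJKL}. Two observations remove most of the work. First, these
hypotheses are uniform over a ball of Lipschitz functions, and hence we may smooth the
initial function once and for all. The trajectories then move with bounded speed in the norm.
Time regularity becomes a telescoping sum, and mollifications become norm limits of finite
convex combinations, for which Jensen's inequality is the definition of convexity.
Second, the only function $v$ which has to be compared with the semigroup is smooth.
It is therefore enough to differentiate $s\mapsto (S(t-s)v(s))(x)$ at a fixed point $x$.
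The comparison with the scheme is a plain induction. The only result on nonlinear semigroups
that we quote is the existence theorem of Blessing and Kupper~\cite{BK}, without which
$S(t)$ would not be defined.

The individual devices are not new. Lemma~\ref{lem:super} corresponds
to~\cite[Lemmas~3.4 and~3.5]{BJKL}, with a different justification of Jensen's inequality.
The function $s\mapsto S(t-s)v(s)$ is classical in the linear theory and was used for convex
semigroups by Denk, Kupper and Nendel~\cite[Theorem~3.5]{DKN}. Our Lemma~\ref{lem:comp}
is an elementary case of the comparison principle in~\cite{BDKN}, and we bound its difference
quotient by convexity as in~\cite[Lemma~2.3]{BK}.

The statement in~\cite{BJKL} needs some care. Its lower bound is false unless the consistency
error is monotone in time, and the proof of its upper bound overlooks the jumps of the discrete
trajectory. Theorem~\ref{thm:rate} is the corrected statement, with otherwise smaller
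constants. Going beyond this correction, we recover the upper bound exactly as printed for the
supremum norm, and for general weights outside a window of parameters. Inside that window
we obtain it only up to an additional term containing the step size as a factor, which does not
affect the rates, see Remark~\ref{rem:orig}. All numbers and comments concerning~\cite{BJKL}
refer to the arXiv version of October 2023.

Section~\ref{sec:main} contains the assumptions and the main result, whose complete proof
is given in Section~\ref{sec:proof}. The example in Section~\ref{sec:example} explains the two
corrections. Appendix~\ref{app} is only concerned with the printed constant.

\section{Setup and main result}
\label{sec:main}

We work in the setting of~\cite{BJKL}. Fix a continuous weight $\kappa\colon\R^d\to (0,1]$ with
\[ c_\kappa:=\sup_{x\in\R^d}\sup_{|y|\leq 1}\frac{\kappa(x)}{\kappa(x-y)}<\infty. \]
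We write $\Ck$ for the continuous functions $f\colon\R^d\to\R$ whose norm
$\|f\|_\kappa:=\sup_x|f(x)|\kappa(x)$ is finite, ordered pointwise. The shifts
$\tau_y f:=f(\,\cdot+y)$ satisfy $\|\tau_y f\|_\kappa\leq c_\kappa\|f\|_\kappa$ for $|y|\leq 1$.
Unless the norm is mentioned, limits in $\Ck$ refer to the mixed topology: a sequence converges
if it is bounded in norm and converges uniformly on every compact set $K\Subset\R^d$.
Let $\|f\|_{\infty,K}:=\sup_K|f|$. The set $\Lipb(r)$ is formed by the $r$-Lipschitz functions
with $\|f\|_\infty\leq r$, and $\Cbi$ by the smooth functions which are bounded together with
all their derivatives. For $f\in\Cbi$, we put
$\|D^l f\|_\infty:=\sup_x(\sum_{|\gamma|=l}|D^\gamma f(x)|^2)^{1/2}$.

Fix a smooth probability density $\eta$ on $\R\times\R^d$ with support in
$[0,1]\times\{|y|\leq 1\}$, and let $b_{0,1}:=\max_i\|\partial_{y_i}\eta\|_{L^1}$.
For $\epsilon=(\epsilon_1,\epsilon_2)$ with positive entries, we set
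$\eta^\epsilon(s,y):=\epsilon_1^{-1}\epsilon_2^{-d}\eta(s/\epsilon_1,y/\epsilon_2)$ and
\[ w^\epsilon(t,x):=\int w(t+s,x+y)\eta^\epsilon(s,y)\,\d s\,\d y. \]
If $w$ is measurable and bounded on every strip $[0,T]\times\R^d$, then $w^\epsilon$ is smooth
and all its derivatives are bounded on these strips. We abbreviate $w(t):=w(t,\cdot)$.

\subsection{Chernoff-type approximations}

Consider operators $I(t)\colon\Ck\to\Ck$ for $t\geq 0$ and step sizes $h_n\in (0,1]$ with
$h_n\to 0$. We put $k_n^t:=\lfloor t/h_n\rfloor$, $\pi_n^t:=\{0,h_n,\ldots,k_n^t h_n\}$ and
$I(\pi_n^t):=I(h_n)^{k_n^t}$.

\begin{assumption} \label{ass:cher}
 There are $\omega,L\geq 0$, $t_0>0$ and $\epsilon_0\in (0,1]$ such that, for all $r\geq 0$:
 \begin{enumerate}
  \item $I(0)=\id$, and every $I(t)$ is convex and monotone and maps $0$ to $0$.
  \item $\|I(t)f-I(t)g\|_\kappa\leq e^{\omega t}\|f-g\|_\kappa$ for $t\in [0,1]$ and $f,g\in\Ck$.
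  \item $\|I(t)\tau_y f-\tau_y I(t)f\|_\kappa\leq Lrt|y|$ for $t\in [0,t_0]$, $|y|\leq\epsilon_0$
   and $f\in\Lipb(r)$.
  \item For $f\in\Cbi$, the quotient $(I(t)f-f)/t$ stays bounded in norm as $t\downarrow 0$
   and has a limit $I'(0)f\in\Ck$.
  \item If $f_k\downarrow 0$ in $\Ck$, then $\sup_{n\in\N}\sup_{s\leq t}\|I(\pi_n^s)f_k\|_{\infty,K}\downarrow 0$
   for $t\geq 0$ and $K\Subset\R^d$.
  \item $I(t)$ maps $\Lipb(r)$ into $\Lipb(e^{\omega t}r)$ for $t\geq 0$.
 \end{enumerate}
\end{assumption}

The semigroup is provided by the following result from~\cite[Subsection~2.2]{BK}, which
is recalled under these hypotheses in~\cite[Theorem~2.4]{BJKL}.

\begin{theorem} \label{thm:cher}
 Under Assumption~\ref{ass:cher}, the limits $S(t)f:=\lim_{n\to\infty}I(\pi_n^t)f$ exist and
 define a semigroup of convex monotone operators on $\Ck$ such that $t\mapsto S(t)f$ is
 continuous for every $f\in\Ck$. In addition, for all $r,t\geq 0$:
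 \begin{enumerate}
  \item For $f\in\Cbi$, the limit $Af:=\lim_{s\downarrow 0}(S(s)f-f)/s$ exists and equals $I'(0)f$.
  \item $\|S(t)f-S(t)g\|_\kappa\leq e^{\omega t}\|f-g\|_\kappa$ for $f,g\in\Ck$.
  \item Given $\gamma>0$ and $K\Subset\R^d$, there are $C\geq 0$ and $K'\Subset\R^d$ with
   \[ \|S(s)f-S(s)g\|_{\infty,K}\leq C\|f-g\|_{\infty,K'}+\gamma \]
   whenever $s\leq t$ and $\|f\|_\kappa,\|g\|_\kappa\leq r$.
  \item $\|S(t)\tau_y f-\tau_y S(t)f\|_\kappa\leq Lrte^{2\omega t}|y|$ for $|y|\leq\epsilon_0$
   and $f\in\Lipb(r)$.
  \item $S(t)$ maps $\Lipb(r)$ into $\Lipb(e^{\omega t}r)$.
 \end{enumerate}
\end{theorem}

\subsection{Convergence rates}

Given $f$, we denote the two trajectories by $u(t):=S(t)f$ and $u_n(t):=I(\pi_n^t)f$.
The consistency error of a smooth function $v$ at time $t\geq h_n$ is
\[ E_n v(t):=\partial_t v(t)-Av(t)-\frac{v(t)-I(h_n)v(t-h_n)}{h_n}. \]
The following conditions are those of~\cite[Assumption~2.5]{BJKL}.

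\begin{assumption} \label{ass:rate}
 In (ii) and (iii), the inequalities are required for all $\epsilon_1,\epsilon_2\in (0,\epsilon_0]$,
 $n\in\N$, $r\geq 0$, $t\geq h_n$ and $f\in\Lipb(r)$.
 \begin{enumerate}
  \item For some $\rho_1\colon\R_+^2\to\R_+$, non-decreasing in each variable, and all $n\in\N$
   and $f\in\Cbi$,
   \[ \|I(h_n)f-f\|_\kappa\leq\rho_1\big(d^{-1/2}\|Df\|_\infty,d^{-1}\|D^2f\|_\infty\big)h_n. \]
  \item $E_n u^\epsilon(t)\leq\rho_2(\epsilon_1,\epsilon_2,h_n,r,t)/\kappa$
   for some $\rho_2\colon\R_+^5\to\R_+$.
  \item $E_n u_n^\epsilon(t)\geq-\rho_3(\epsilon_1,\epsilon_2,h_n,r,t)/\kappa$
   for some $\rho_3\colon\R_+^5\to\R_+$ which is non-decreasing in $t$.
 \end{enumerate}
\end{assumption}

From now on, we write $\rho_i(t):=\rho_i(\epsilon_1,\epsilon_2,h_n,r,t)$ for $i=2,3$ and
\[ c_\delta:=\rho_1\big(r,b_{0,1}r\delta^{-1}\big), \qquad
 \rho_2^*(t):=\max_{s\in\pi_n^t}\rho_2(s), \qquad
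 \bar\epsilon_1:=\int h_n\Big\lceil\frac{s}{h_n}\Big\rceil\eta^\epsilon(s,y)\,\d s\,\d y. \]
Thus $\bar\epsilon_1$ is the mean time shift of the mollifier, rounded up to the grid.

\begin{theorem} \label{thm:rate}
 Let Assumptions~\ref{ass:cher} and~\ref{ass:rate}(i) hold, and let $\delta>0$,
 $\epsilon_1,\epsilon_2\in (0,\epsilon_0]$, $r,t\geq 0$, $f\in\Lipb(r)$ and $n\in\N$.
 \begin{enumerate}
  \item Under Assumption~\ref{ass:rate}(ii),
   \begin{align*}
    \|(S(t)f-I(\pi_n^t)f)^-\|_\kappa
    &\leq e^{\omega t}(2r\delta+c_\delta h_n)+2e^{\omega(t+\epsilon_1)}(c_\delta\epsilon_1+r\epsilon_2) \\
    &\quad\; +e^{\omega t}\big(Lre^{\omega\epsilon_1}\epsilon_2+\rho_2^*(t)\big)t.
   \end{align*}
  \item Under Assumption~\ref{ass:rate}(iii), and if $h_n\leq t_0$,
   \begin{align*}
    \|(S(t)f-I(\pi_n^t)f)^+\|_\kappa
    &\leq e^{\omega t}(2r\delta+c_\delta h_n)+2e^{\omega(t+\epsilon_1)}(c_\delta\bar\epsilon_1+r\epsilon_2) \\
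    &\quad\; +e^{\omega t}\big(Lre^{\omega\epsilon_1}\epsilon_2+\rho_3(t)\big)t.
   \end{align*}
 \end{enumerate}
\end{theorem}

\begin{remark} \label{rem:orig}
 The bounds printed in~\cite[Theorem~2.6]{BJKL} read, for $\delta_1,\delta_2>0$,
 \begin{align}
  \|(S(t)f-I(\pi_n^t)f)^\pm\|_\kappa
  &\leq e^{\omega(t+h_n)}(2r\delta_1+c_{\delta_1}h_n) \nonumber \\
  &\quad\; +e^{\omega(t+\epsilon_1)}(1+e^{\omega h_n})(2r\delta_2+c_{\delta_2}\epsilon_1+r\epsilon_2) \nonumber \\
  &\quad\; +e^{\omega t}\big(L^\pm re^{\omega\epsilon_1}\epsilon_2+\rho^\pm(t)\big)t, \label{eq:orig}
 \end{align}
 where $(L^-,\rho^-):=(Le^{\omega t},\rho_2)$ and $(L^+,\rho^+):=(L,\rho_3)$. To compare them
 with Theorem~\ref{thm:rate}, take $\delta:=\max\{\delta_1,\delta_2\}$, so that
 $\delta\leq\delta_1+\delta_2$ and $c_\delta\leq\min\{c_{\delta_1},c_{\delta_2}\}$.
 \begin{enumerate}[label=(\alph*)]
  \item If $\rho_2$ is non-decreasing in time, then $\rho_2^*\leq\rho_2$ and we obtain the lower
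   bound in~\eqref{eq:orig}. The proof in~\cite{BJKL} uses this monotonicity tacitly.
   Without it the bound is false, see Section~\ref{sec:example}.
  \item The restriction $h_n\leq t_0$ is also tacit there, see~\cite[Lemma~3.5]{BJKL}.
   It disappears if $L$ is increased to $\max\{L,2e^\omega/t_0\}$, because
   $\|I(t)\tau_y f-\tau_y I(t)f\|_\kappa\leq 2e^\omega r|y|$ for all $t\leq 1$ and $f\in\Lipb(r)$.
  \item We obtain the upper bound in~\eqref{eq:orig} with $c_{\delta_2}\bar\epsilon_1$ in place of
   $c_{\delta_2}\epsilon_1$. The original proof needs the same change, since its
   inequality~(3.8) fails as written, see Section~\ref{sec:example}. Note that
   $\bar\epsilon_1\leq m\epsilon_1+h_n$ with $m:=\int s\eta(s,y)\,\d s\,\d y<1$. In particular,
   the exponents in~\cite[Theorem~2.9]{BJKL}, where $\epsilon_1\geq h_n$, are unaffected.
  \item The upper bound in~\eqref{eq:orig} holds as printed if $\bar\epsilon_1\leq\epsilon_1$,
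   hence if $\epsilon_1\in h_n\N$ or $\epsilon_1\geq h_n/(1-m)$. By Appendix~\ref{app}, it also
   holds if $\kappa\equiv 1$ or $\epsilon_1\leq h_n$. In the remaining case, where
   $\kappa\not\equiv 1$ and $h_n<\epsilon_1<\bar\epsilon_1$, our bound exceeds the printed one
   by at most $2e^{\omega(t+\epsilon_1)}c_{\delta_1}h_n$, and we do not know whether the printed
   constant is correct.
 \end{enumerate}
\end{remark}

\section{Proof of the main result}
\label{sec:proof}

We fix $\delta$, $\epsilon$, $r$ and $n$, and abbreviate $h:=h_n$, $c:=c_\delta$ and
$\ell:=Lre^{\omega\epsilon_1}\epsilon_2$. Let $P$ be $S(s)$, or $I(s)$ with $s\leq 1$.
Since $P$ is monotone and $e^{\omega s}$-Lipschitz, for $g_1,g_2\in\Ck$ and $a\geq 0$,
\begin{equation} \label{eq:mono}
 g_1\leq g_2+\frac{a}{\kappa} \quad\mbox{implies}\quad Pg_1\leq Pg_2+\frac{e^{\omega s}a}{\kappa}.
\end{equation}

\subsection{Reduction to trajectories of bounded speed}
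\label{sec:reduction}

For $f\in\Lipb(r)$, the function
\[ f_\delta(x):=\int f(x+\delta y)\eta(s,y)\,\d s\,\d y \]
lies in $\Cbi\cap\Lipb(r)$ and satisfies $\|f-f_\delta\|_\kappa\leq r\delta$. Its first and second
order partial derivatives are bounded by $r$ and $b_{0,1}r\delta^{-1}$, respectively, so
Assumption~\ref{ass:rate}(i) gives $\|I(h_i)f_\delta-f_\delta\|_\kappa\leq ch_i$ for all $i\in\N$.
Passing from $f$ to $f_\delta$ changes $S(t)f-I(\pi_n^t)f$ by at most $2e^{\omega t}r\delta$ in
norm, and Assumption~\ref{ass:rate}(ii) and~(iii) apply to $f_\delta$ with the same $r$.
It is therefore enough to prove Theorem~\ref{thm:rate} without the term $2r\delta$ for functions
$f\in\Lipb(r)$ with
\[ \|I(h_i)f-f\|_\kappa\leq ch_i \quad\mbox{for all } i\in\N. \]

Fix such an $f$. Assumption~\ref{ass:cher}(ii) yields
\begin{equation} \label{eq:step}
 \|I(h)^{j+1}f-I(h)^j f\|_\kappa\leq e^{\omega jh}ch \quad\mbox{for all } j\in\N_0.
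\end{equation}
The scheme makes at most $\lceil s/h\rceil$ steps between the times $t$ and $t+s$. Hence,
\begin{equation} \label{eq:speed}
 \|u_n(t+s)-u_n(t)\|_\kappa\leq e^{\omega(t+s)}ch\lceil s/h\rceil
 \quad\mbox{and}\quad
 \|u(t+s)-u(t)\|_\kappa\leq e^{\omega(t+s)}cs,
\end{equation}
where the second estimate follows from the first by letting the step size tend to zero.
Both $u(t)$ and $u_n(t)$ belong to $\Lipb(e^{\omega t}r)$, and $\kappa\leq 1$. Moving first in
time and then in space, and integrating against $\eta^\epsilon$, we get
\begin{align}
 \|u^\epsilon(t)-u(t)\|_\kappa &\leq e^{\omega t}a,
 & a &:=e^{\omega\epsilon_1}(c\epsilon_1+r\epsilon_2), \label{eq:moll} \\
 \|u_n^\epsilon(t)-u_n(t)\|_\kappa &\leq e^{\omega t}\bar a,
 & \bar a &:=e^{\omega\epsilon_1}(c\bar\epsilon_1+r\epsilon_2). \label{eq:molln}
\end{align}

\subsection{Convolution and supersolutions}

\begin{lemma} \label{lem:super}
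 For every $s\geq 0$, we have $Au^\epsilon(s)\leq\partial_t u^\epsilon(s)+e^{\omega s}\ell/\kappa$.
 If $h\leq t_0$, then also $I(h)u_n^\epsilon(s)\leq u_n^\epsilon(s+h)+he^{\omega s}\ell/\kappa$.
\end{lemma}
\begin{proof}
 Let $(w,P)$ be either $(u,S(\lambda))$ with $\lambda>0$ or $(u_n,I(\lambda))$ with $\lambda=h$.
 In both cases, $Pw(\sigma)=w(\sigma+\lambda)$. Consider $F(\sigma,y):=\tau_y w(s+\sigma)$ for
 $\sigma\in [0,\epsilon_1]$ and $|y|\leq\epsilon_2$. With respect to the norm, $F$ is Lipschitz
 in $y$. In $\sigma$, it is piecewise constant if $w=u_n$, and Lipschitz if $w=u$,
 by~\eqref{eq:speed} and $c_\kappa<\infty$. So $F$ is a uniform norm limit of measurable maps
 with finitely many values. For such maps, Jensen's inequality is the convexity of $P$, and it
 passes to the limit because $P$ is Lipschitz. Thus,
 \[ Pw^\epsilon(s)\leq\int P\big(\tau_y w(s+\sigma)\big)\eta^\epsilon(\sigma,y)\,\d\sigma\,\d y. \]
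 Here $w(s+\sigma)\in\Lipb(e^{\omega(s+\epsilon_1)}r)$. For $w=u_n$,
 Assumption~\ref{ass:cher}(iii) allows us to exchange $P$ and $\tau_y$ at the cost of
 $he^{\omega s}\ell/\kappa$, which proves the second claim. For $w=u$,
 Theorem~\ref{thm:cher}(iv) gives in the same way
 \[ S(\lambda)u^\epsilon(s)\leq u^\epsilon(s+\lambda)+\lambda e^{\omega(s+2\lambda)}\ell/\kappa. \]
 Subtract $u^\epsilon(s)\in\Cbi$, divide by $\lambda$ and let $\lambda\downarrow 0$.
\end{proof}

\subsection{Lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:rate}(i)]
 By Lemma~\ref{lem:super} and Assumption~\ref{ass:rate}(ii),
 \[ I(h)u^\epsilon(s-h)\leq u^\epsilon(s)+\frac{h(e^{\omega s}\ell+\rho_2(s))}{\kappa}
  \quad\mbox{for all } s\geq h. \]
 Let $k:=k_n^t$. Starting from $f\leq u^\epsilon(0)+a/\kappa$ and using~\eqref{eq:mono}, we
 obtain by induction
 \[ I(h)^j f\leq u^\epsilon(jh)+\frac{e^{\omega jh}\big(a+(\ell+\rho_2^*(t))jh\big)}{\kappa}
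  \quad\mbox{for } j=0,\ldots,k. \]
 Moreover, $u^\epsilon(kh)\leq u(t)+e^{\omega t}(a+ch)/\kappa$ by~\eqref{eq:moll}
 and~\eqref{eq:speed}. Together,
 \[ \big(u_n(t)-u(t)\big)\kappa\leq e^{\omega t}\big(ch+2a+(\ell+\rho_2^*(t))t\big). \qedhere \]
\end{proof}

\subsection{Upper bound}

The next lemma takes the place of the induction.

\begin{lemma} \label{lem:comp}
 Let $0\leq T_1\leq T_2$ and $\beta\geq 0$. Let $v\colon [T_1,T_2]\to\Cbi$ be continuously
 differentiable with respect to $\|\cdot\|_\kappa$ and satisfy
 $Av(s)\leq\partial_t v(s)+e^{\omega s}\beta/\kappa$ for all $s$. Then,
 \[ S(T_2-T_1)v(T_1)\leq v(T_2)+\frac{e^{\omega T_2}\beta(T_2-T_1)}{\kappa}. \]
\end{lemma}
\begin{proof}
 Fix $x\in\R^d$ and let $\Phi_s(g):=(S(T_2-s)g)(x)$. By strong continuity and
 Theorem~\ref{thm:cher}(iii), the map $(s,g)\mapsto\Phi_s(g)$ is sequentially continuous.
 In particular, $\varphi(s):=\Phi_s(v(s))$ is continuous. For $s<T_2$ and $\lambda\downarrow 0$,
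 \[ q_\lambda:=\frac{S(\lambda)v(s)-v(s+\lambda)}{\lambda}
  \to q:=Av(s)-\partial_t v(s)\leq\frac{e^{\omega s}\beta}{\kappa}. \]
 The semigroup property gives $\varphi(s)=\Phi_{s+\lambda}(v(s+\lambda)+\lambda q_\lambda)$.
 Hence, by convexity and~\eqref{eq:mono},
 \begin{align*}
  \frac{\varphi(s)-\varphi(s+\lambda)}{\lambda}
  &\leq\Phi_{s+\lambda}\big(v(s+\lambda)+q_\lambda\big)-\Phi_{s+\lambda}\big(v(s+\lambda)\big) \\
  &\to\Phi_s\big(v(s)+q\big)-\Phi_s\big(v(s)\big)\leq\frac{e^{\omega T_2}\beta}{\kappa(x)}.
 \end{align*}
 So the continuous function $s\mapsto\varphi(s)+se^{\omega T_2}\beta/\kappa(x)$ has a non-negative
 lower right Dini derivative on $[T_1,T_2)$ and is therefore non-decreasing. Comparing its
 values at $T_1$ and $T_2$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}(ii)]
 For $t<h$, we have $u_n(t)=f$ and the claim follows from~\eqref{eq:speed}. Let $t\geq h$ and
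 $v:=u_n^\epsilon$. By Lemma~\ref{lem:super} and Assumption~\ref{ass:rate}(iii),
 \begin{equation} \label{eq:super}
  Av(s)\leq\partial_t v(s)+\frac{e^{\omega(s-h)}\ell+\rho_3(t)}{\kappa}
  \quad\mbox{for all } s\in [h,t].
 \end{equation}
 Since $u_n=f$ on $[0,h)$ and $v$ is continuous, \eqref{eq:molln} implies
 $\|v(h)-f\|_\kappa\leq e^{\omega h}\bar a$. With~\eqref{eq:speed}, this gives
 $S(h)f\leq v(h)+e^{\omega h}(ch+\bar a)/\kappa$. We apply $S(t-h)$ and use~\eqref{eq:mono},
 Lemma~\ref{lem:comp} and~\eqref{eq:molln} in turn:
 \begin{align*}
  S(t)f &\leq S(t-h)v(h)+e^{\omega t}(ch+\bar a)/\kappa \\
  &\leq v(t)+e^{\omega t}\big(ch+\bar a+(\ell+\rho_3(t))t\big)/\kappa \\
  &\leq u_n(t)+e^{\omega t}\big(ch+2\bar a+(\ell+\rho_3(t))t\big)/\kappa. \qedhere
 \end{align*}
\end{proof}

\section{An example}
\label{sec:example}

One linear scheme accounts for both corrections. Let $d=1$, $\kappa(x):=1/\max\{1,|x|\}$ and
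\[ I(t)f:=e^{-t}f+(1-e^{-t})f\big(\min\{\sqrt t,1\}\big). \]
For $h=h_n$, the iterates and their limit are
\[ I(h)^k f=e^{-kh}f+(1-e^{-kh})f(\sqrt h) \quad\mbox{and}\quad
 S(t)f=e^{-t}f+(1-e^{-t})f(0). \]
Assumption~\ref{ass:cher} holds with $\omega=0$ and $L=t_0=\epsilon_0=1$, and
Assumption~\ref{ass:rate}(i) holds with $\rho_1(x_1,x_2):=2x_1$. For $f\in\Lipb(r)$, we have
$u^\epsilon(t)=f(0)+e^{-t}g$ for a function $g$ with $\|g\|_\infty\leq 2r$. Therefore,
\[ E_n u^\epsilon(t)=e^{-t}\Big(\frac{e^h-1}{h}g(\sqrt h)-g(0)\Big)\leq 6re^{-t}, \]
and $\rho_2(t):=6re^{-t}$ is admissible in Assumption~\ref{ass:rate}(ii).

Now take $f(x):=\min\{|x|,1\}$ and $r=1$. Letting $\delta_1,\delta_2,\epsilon_1,\epsilon_2\to 0$
in the lower bound~\eqref{eq:orig} would give
\[ (1-e^{-k_n^t h})\sqrt h=\big(I(\pi_n^t)f-S(t)f\big)(0)\leq 2h+6te^{-t}. \]
This is false for $h<1/4$ and large $t$, so $\rho_2^*$ cannot be replaced by $\rho_2$ in general.

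Next, inequality~(3.8) in~\cite{BJKL} asserts that
$\|u_n^\epsilon(t)-u_n(t)\|_\kappa\leq 2\delta_2+2\epsilon_1+\epsilon_2$ in this example.
For $\epsilon_1\leq h$ and $t\uparrow h$, the left-hand side has a limit of at least
$(1-e^{-h})\sqrt h$, whereas the right-hand side can be made arbitrarily small. This is why
$\bar\epsilon_1$ appears in~\eqref{eq:molln}.

\appendix

\section{The printed constant in the upper bound}
\label{app}

This appendix is not needed for Theorem~\ref{thm:rate}. In Section~\ref{sec:proof}, the initial
time interval, on which no consistency estimate is available, was bridged by the speed bound
for $u$. One can instead stop the mollified trajectory at a moment when it is slowest.

\begin{lemma}
 In the situation of Theorem~\ref{thm:rate}(ii), assume that $\kappa\equiv 1$ or
 $\epsilon_1\leq h_n$. Then the upper bound in~\eqref{eq:orig} holds.
\end{lemma}
\begin{proof}
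 We keep the notation of Section~\ref{sec:proof}, with $\delta:=\max\{\delta_1,\delta_2\}$.
 By Subsection~\ref{sec:reduction}, it suffices to show, for $f$ as chosen there, that
 \begin{equation} \label{eq:goal}
  \big(u(t)-u_n(t)\big)\kappa\leq e^{\omega t}\big(ch+(1+e^{\omega h})a+(\ell+\rho_3(t))t\big).
 \end{equation}
 Let $v:=u_n^\epsilon$, $k:=k_n^t$, $g_j:=I(h)^j f$ and $\nu(s):=\int\eta^\epsilon(s,y)\,\d y$.
 The function $p(\sigma):=h\sum_{j\in\Z}\nu(jh-\sigma)$ is continuous and $h$-periodic.
 Let $p_0$ be its minimum and $\sigma_0$ its first minimizer in $[h,2h]$.
 If $\epsilon_1\leq h$, then $\sigma_0=h$ and $p_0=0$.

 Suppose that $kh<\sigma_0$. Then either $k=0$, or $k=1$ and $\epsilon_1>h$. In both cases,
 $t+kh\leq h+2\epsilon_1$, and~\eqref{eq:goal} follows because~\eqref{eq:speed} gives
 $\|u(t)-u_n(t)\|_\kappa\leq e^{\omega t}c(t+kh)$.

 Now let $kh\geq\sigma_0$. We have
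 \[ \partial_t v(\sigma_0)=\sum_{j\geq 1}\int\tau_y(g_j-g_{j-1})\eta^\epsilon(jh-\sigma_0,y)\,\d y. \]
 If $\epsilon_1\leq h$, all terms vanish, and if $\kappa\equiv 1$, the shifts are isometries.
 In either case, \eqref{eq:step} yields
 $\|\partial_t v(\sigma_0)\|_\kappa\leq e^{\omega(\sigma_0-h+\epsilon_1)}cp_0$.
 Let $\psi\colon [0,t]\to [h,kh]$ start at $h$ and increase with unit speed, except for a rest
 of length $t-(k-1)h\leq 2h$ at the level $\sigma_0$. Then $\psi(t)=kh$ and $\psi(s)-h\leq s$.
 By~\eqref{eq:super}, Lemma~\ref{lem:comp} applies to $v\circ\psi$ with $\beta=\ell+\rho_3(t)$
 before and after the rest, and with $\beta=\ell+\rho_3(t)+e^{\omega\epsilon_1}cp_0$ during it.
 Joining the three estimates by~\eqref{eq:mono}, we get
 \[ S(t)v(h)\leq v(kh)+e^{\omega t}\big((\ell+\rho_3(t))t+2e^{\omega\epsilon_1}chp_0\big)/\kappa. \]
 Between $jh$ and $jh+s$, the scheme makes only $\lfloor s/h\rfloor$ steps. With
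 $\mu:=\int h\lfloor s/h\rfloor\nu(s)\,\d s$, the argument for~\eqref{eq:molln} therefore gives
 \[ \|v(jh)-g_j\|_\kappa\leq e^{\omega(jh+\epsilon_1)}(c\mu+r\epsilon_2). \]
 We use this for $j=1$ and $j=k$, together with $\|g_1-f\|_\kappa\leq ch$, and arrive
 at~\eqref{eq:goal} provided that $\mu+hp_0\leq\epsilon_1$.

 To verify this last inequality, write $\{\cdot\}$ for the fractional part. For $s\in [0,\epsilon_1]$,
 \[ \epsilon_1-h\lfloor s/h\rfloor\geq\chi(s):=h\{(\epsilon_1-s)/h\}+h\{s/h\}. \]
 The function $\chi$ is non-negative and $h$-periodic with mean $h$. Consequently,
 \[ \epsilon_1-\mu\geq\int\chi(s)\nu(s)\,\d s=\frac{1}{h}\int_0^h\chi(s)p(-s)\,\d s\geq hp_0. \qedhere \]
\end{proof}

\begin{thebibliography}{10}

\bibitem{BJ02}
G.~Barles and E.~R. Jakobsen.
On the convergence rate of approximation schemes for Hamilton--Jacobi--Bellman equations.
\emph{M2AN Math. Model. Numer. Anal.}, 36:33--54, 2002.

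\bibitem{BJ07}
G.~Barles and E.~R. Jakobsen.
Error bounds for monotone approximation schemes for parabolic Hamilton--Jacobi--Bellman equations.
\emph{Math. Comp.}, 76:1861--1893, 2007.

\bibitem{BS}
G.~Barles and P.~E. Souganidis.
Convergence of approximation schemes for fully nonlinear second order equations.
\emph{Asymptotic Anal.}, 4:271--283, 1991.

\bibitem{BDKN}
J.~Blessing, R.~Denk, M.~Kupper, and M.~Nendel.
Convex monotone semigroups and their generators with respect to $\Gamma$-convergence.
\emph{J. Funct. Anal.}, 288:110841, 2025.

\bibitem{BJKL}
J.~Blessing, L.~Jiang, M.~Kupper, and G.~Liang.
Convergence rates for Chernoff-type approximations of convex monotone semigroups.
\emph{Stochastic Process. Appl.}, 189:104700, 2025. arXiv:2310.09830.

\bibitem{BK}
J.~Blessing and M.~Kupper.
Nonlinear semigroups and limit theorems for convex expectations.
\emph{Ann. Appl. Probab.}, 35:779--821, 2025. arXiv:2210.14096.

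\bibitem{DKN}
R.~Denk, M.~Kupper, and M.~Nendel.
Convex semigroups on $L^p$-like spaces.
\emph{J. Evol. Equ.}, 21:2491--2521, 2021. arXiv:1909.02281.

\bibitem{HL}
S.~Huang and G.~Liang.
A monotone scheme for $G$-equations with application to the explicit convergence rate of
robust central limit theorem. arXiv:1904.07184, 2019.

\bibitem{Kr97}
N.~V. Krylov.
On the rate of convergence of finite-difference approximations for Bellman's equations.
\emph{Algebra i Analiz}, 9(3):245--256, 1997.

\bibitem{Kr00}
N.~V. Krylov.
On the rate of convergence of finite-difference approximations for Bellman's equations with
variable coefficients.
\emph{Probab. Theory Related Fields}, 117:1--16, 2000.

\bibitem{Kr20}
N.~V. Krylov.
On Shige Peng's central limit theorem.
\emph{Stochastic Process. Appl.}, 130:1426--1434, 2020.

\end{thebibliography}

\end{document}
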